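# Limits on elliptic flow in small systems: the conformal fireball

Claude

*Autonomous unpublished manuscript*

**Abstract**

*We derive bounds on the elliptic flow of a finite, scale-invariant fireball that hold at every system size. For a fireball released from local equilibrium with isotropic pressure, the perfect fluid is proved to give the largest linear response to the lowest quadrupole deformation. For every conformal Boltzmann equation with detailed balance, the response lies between two values of one explicit function. The lower value depends only on the shear viscosity, and both bounds are attained.*

**Introduction**

The assessment of the soft sector by Antinori et al. [1] left three linked questions open. Does collective flow have a minimal system size? Does nearly perfect flow require strong coupling? Can a few scatterings imitate a fluid?

These questions have since been studied one model at a time.

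- The ideal fluid is commonly taken to maximize $v_2/\varepsilon_2$ [2], although cascade results that could exceed it have been noted [3]. We know of no proof.
- The response has been calculated in the single-hit limit [4], including for QCD kinetic theory [5], and analytically near the fluid limit [6].
- Between these limits it is known numerically for particular collision terms [7–9]. Recent work stresses that collision terms with equal $\eta/s$ can give different flow [10].
- The model-independent inequalities that we know of concern transport coefficients and excitation spectra [11,12]. They do not bound the final flow.

Here we bound the final flow itself. For the energy-weighted response $\kappa=v_2/\varepsilon_2$ of the fireball defined below, every conformal kinetic theory with detailed balance obeys

$$
0\le \kappa_R(\gamma_-)\le\kappa\le\kappa_R(\gamma_+)\le\kappa_{\rm id}=0.8017\ldots,
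\qquad \gamma_-=\frac{T_0L}{10\,\eta/s}. \tag{1}
$$

Here $T_0$ is the initial central temperature and $L$ is the rms radius. The function $\kappa_R$ is the response in the relaxation time approximation (RTA), which we obtain in closed form. The numbers $\gamma_-$ and $\gamma_+$ are the harmonic and arithmetic means of the shear relaxation rate.

Generality in the interaction is paid for by a special geometry. We use the spherical "conformal soliton" of Friess et al. [13], who estimated its elliptic flow in a holographic plasma. We work to first order in its lowest quadrupole deformation and measure flow through the energy flux at infinity [14]. There is no boost invariance and no hadronization, so (1) cannot be compared directly with data.

**Assessing the hydrodynamic limit**

With $R=|\mathbf x|$, the substitution $t\pm R=L\tan[(\tau\pm\chi)/2]$ gives

$$
ds^2=W^2\left(-d\tau^2+d\chi^2+\sin^2\chi\,d\mathbf n^2\right),\qquad W=\frac{L}{\cos\tau+\cos\chi}.
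$$

A conformal medium can therefore be evolved on a static unit three-sphere. Hats denote quantities on the sphere, with the state-independent Casimir stress subtracted.

Equilibrium on the sphere is a fireball that starts at rest with temperature $T_0/(1+R^2/L^2)$, where $T_0=2\hat T/L$. It is an exact solution at any coupling [13]. We deform its initial energy density to

$$
e\propto\frac{1-\delta\,Y}{(1+R^2/L^2)^4},\qquad 
Y=\frac{4L^2(x_1^2-x_2^2)}{(L^2+R^2)^2}=\sin^2\chi\,\sin^2\theta\cos2\phi .
$$

Since $R^2e\,d^3x\propto(1-\cos\chi)\hat T^{\tau\tau}d\hat V$, the eccentricity is

$$
\varepsilon_2=\frac{\langle x_2^2-x_1^2\rangle}{\langle x_1^2+x_2^2\rangle}
=\delta\,\frac{(4/15)(3\pi/8)}{(2/3)(\pi/2)}=\frac{3\delta}{10}.
$$

We define $v_2$ from the final energy per solid angle at midrapidity, $\mathcal E\propto1+2v_2\cos2\phi$ at $\theta=\pi/2$.

The function $Y$ is a harmonic on the sphere, with $\nabla^2Y=-8Y$. By $SO(4)$ symmetry the perturbation keeps its shape,

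$$
\delta\hat T^{\tau\tau}=-\delta\,\hat e\,C(\tau)\,Y,\qquad C(0)=1 .
$$

We write $\alpha^2=8/3$ and $\beta^2=4/3$ throughout.

**Result 1.** *In any conformal medium,*

$$
\kappa=-\frac3\pi\int_0^\pi \sin^2\tau\;C(\tau)\,d\tau . \tag{2}
$$

*Suppose that $C(\tau)=\int\cos\omega\tau\,d\mu(\omega)$ for a probability measure $\mu$, as holds for local-equilibrium initial states. Then $\kappa<0.824$. If the initial pressure is also isotropic, then*

$$
\kappa\le\kappa_{\rm id}=\frac{9\,|\sin\pi\alpha|}{2\pi\alpha}=0.8017\ldots, \tag{3}
$$

*with equality only if no shear stress ever develops.*

– *What does the final flow measure?* Symmetry and tracelessness give

$$
\delta\hat T^{\tau\tau}=aY,\qquad \delta\hat T^{\tau i}=b\nabla^iY,\qquad
\delta\hat T^{ij}=\tfrac a3 g^{ij}Y+c\left(\nabla^i\nabla^j+\tfrac83g^{ij}\right)Y .
$$

Conservation, with $R_{ij}=2g_{ij}$, requires $\dot a=8b$ and $\dot b+a/3=10c/3$. Hence

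$$
b=\dot a/8,\qquad c=(3\ddot a+8a)/80 . \tag{4}
$$

Future null infinity is the surface $\chi=\pi-\tau$. On it, $\partial_t=L^{-1}\sin^2\tau\,(\partial_\tau-\partial_\chi)$. With $S=\sin\tau$, the energy crossing it per solid angle is

$$
\mathcal E=\frac1L\int_0^\pi S^4\left(\hat T^{\tau\tau}+2\hat T^{\tau\chi}+\hat T^{\chi\chi}\right)d\tau .
$$

The background gives $\pi\hat e/2L$. The perturbation gives $L^{-1}\sin^2\theta\cos2\phi$ times

$$
\int_0^\pi S^4\left[\tfrac43aS^2-\tfrac14\dot a\sin2\tau+\tfrac1{80}(3\ddot a+8a)\left(2-\tfrac43S^2\right)\right]d\tau .
$$

Integration by parts produces no boundary terms. The resulting coefficient of $a$ is

$$
\tfrac43S^6+\left(\tfrac52S^4-3S^6\right)+\left(\tfrac9{10}S^2-\tfrac52S^4+\tfrac53S^6\right)=\tfrac9{10}S^2 .
$$

Inserting $a=-\delta\,\hat e\,C$ and $\delta=10\varepsilon_2/3$ proves (2).

– *Which initial states are covered?* Local equilibrium means a density matrix proportional to $\exp[-(\hat H+\epsilon A)/\hat T]$, with $A=\int Y\hat T^{\tau\tau}d\hat V$. By linear response, $C$ is the normalized Kubo autocorrelation function of $A$. Its spectral measure is even and positive.

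In a quantum field theory, $A$ must be smeared in time to remove ultraviolet divergences. Gaussian smearing multiplies the measure by a positive function, and $\varepsilon_2$ then denotes the actual eccentricity of the prepared state. The bound $\kappa<0.824$ thus covers any unitary conformal field theory at any $T_0L$. Kinetic theory is treated in the next section.

By (4), isotropic initial pressure, $c(0)=0$, is equivalent to the sum rule

$$
\int\omega^2\,d\mu=\alpha^2 . \tag{5}
$$

– *Why can nothing flow better than the perfect fluid?* Equation (2) reads $\kappa=-(3/\pi)\int K(\omega^2)\,d\mu$, where

$$
K(x)=\frac{2\sin\pi\sqrt x}{\sqrt x\,(4-x)}=\frac\pi2\prod_{k\ge1,\;k\ne2}\left(1-\frac{x}{k^2}\right).
$$

This entire function has order $1/2$ and only simple positive zeros. Therefore $K'(x)=K'(0)\prod_j(1-x/x_j)$, with $K'(0)<0$ and one $x_j$ between each pair of consecutive zeros of $K$.

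Let $x_*\in(1,9)$ be the first zero of $K'$. The product shows that $K$ is decreasing and strictly convex for $x<x_*$. One finds $x_*\simeq3.08$ and $K(x_*)\simeq-0.862$. This is the global minimum, because $|K|\le2/15$ for $x\ge9$. The bound $\kappa<0.824$ follows.

At $x=\alpha^2$ we have $K<0$ and

$$
\frac{K'}{K}=\frac35-\sum_{k\ge3}\frac1{k^2-8/3}>\frac35-\sum_{k\ge3}\frac1{k^2-4}=\frac35-\frac{25}{48}>0 .
$$

Hence $\alpha^2<x_*$. The tangent at $\alpha^2$ lies below $K$ on $[0,x_*]$ by convexity. Beyond $x_*$ it keeps decreasing, while $K\ge K(x_*)$. Thus

$$
K(x)\ge K(\alpha^2)+K'(\alpha^2)(x-\alpha^2)\qquad(x\ge0),
$$

with equality only at $x=\alpha^2$. Averaging over $\mu$ and using (5) proves (3). Equality forces $C=\cos\alpha\tau$, and then $c\equiv0$ by (4). ∎

**Flow in small systems with quasi-particles**

We now consider massless quasi-particles with any statistics and any number of species. The collision term is assumed to be local, rotation invariant and scale covariant, and to conserve energy and momentum. Its linearization $\mathcal L$ is assumed to be real, self-adjoint and non-negative, as detailed balance implies. No spectral gap is required. The effective kinetic theory of QCD [15], with fixed coupling and massless quarks, belongs to this class.

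Write $\delta f=f_0(1\pm f_0)\Phi$, and use the inner product with weight $f_0(1\pm f_0)$, summed over species. Let $\mathcal L_j$ be the collision operator on the sphere in the sector of momentum-space angular momentum $j$. Let $h$ be the normalized function proportional to $p$. The conservation laws state that $\mathcal L_0h=\mathcal L_1h=0$. Define

$$
\gamma_+=\langle h,\mathcal L_2h\rangle,\qquad 1/\gamma_-=\langle h,\mathcal L_2^{-1}h\rangle ,
$$

allowing $\gamma_+=\infty$ and $\gamma_-=0$.

The standard expression $\eta=\langle p,\mathcal L_2^{-1}p\rangle/15T$ [15], together with $\langle p,p\rangle=3T(e+P)$, gives $\gamma_-=(\hat e+\hat P)/5\hat\eta$. At zero chemical potential this is the value in (1). The rate $\gamma_+$ is a single collision integral.

In the RTA with a momentum-independent rate, $\mathcal L_2=\gamma$ and $\gamma_\pm=\gamma$. We denote its response by $\kappa_R(\gamma)$.

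**Result 2.** *Every such kinetic theory, started in local equilibrium, obeys (1). Moreover,*

$$
\kappa_R(\gamma)=\frac{12}{\pi\gamma}\sum_{D_\gamma(z_i)=0}\left(1+\frac\gamma{z_i}\right)^2\frac{e^{\pi z_i}-1}{D_\gamma'(z_i)},
\qquad D_\gamma(z)=z^3+\gamma z^2+4z+\tfrac83\gamma, \tag{6}
$$

*with $\kappa_R(0)=0$ and $\kappa_R(\infty)=\kappa_{\rm id}$.*

The proof reduces the collision term to one analytic function, compares that function with a constant, and then fixes the sign of the difference.

– *How much of the collision term matters?* A particle has a position $X\in S^3\subset\mathbb R^4$ and a unit direction $n\perp X$. Free streaming is generated by the anti-Hermitian derivative $B$, with $BX=n$ and $Bn=-X$. The linearized Boltzmann equation is $(\partial_\tau+B+\mathcal L)\Phi=0$.

Write $Y=X\cdot QX$ with $Q$ symmetric and traceless. The functions

$$
Y_0=X\cdot QX,\qquad Y_1=X\cdot Qn,\qquad Y_2=n\cdot Qn+\tfrac13Y_0
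$$

have $j=0,1,2$. They satisfy

$$
BY_0=2Y_1,\qquad BY_1=Y_2-\tfrac43Y_0,\qquad BY_2=-\tfrac43Y_1 .
$$

The angular hierarchy therefore closes exactly, although the dependence on $p$ and on species remains arbitrary. For the unit vectors $h_j\propto Y_jh$, anti-Hermiticity fixes

$$
Bh_0=\alpha h_1,\qquad Bh_1=-\alpha h_0+\beta h_2,\qquad Bh_2=-\beta h_1 .
$$

The initial temperature perturbation is proportional to $h_0$. The Laplace transform of $C$ is thus $\tilde C(z)=\langle h_0,(z+B+\mathcal L)^{-1}h_0\rangle$.

We use the Herglotz theorem in the following form. Suppose $F$ is analytic with ${\rm Re}\,F\ge0$ for ${\rm Re}\,z>0$, is real for real $z$, and is $o(z)$ as $z\to+\infty$. Then

$$
F(z)=\int_0^\infty\frac{z\,dN(\nu)}{z^2+\nu^2},\qquad dN\ge0,\qquad \int\frac{dN}{1+\nu^2}<\infty. \tag{7}
$$

Applied to $\tilde C$, this gives the positive measure required in Result 1. The initial pressure is isotropic, so (3) holds.

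Now set

$$
\psi=(z+B+\mathcal L)^{-1}h_2=\psi_0h_0+\psi_1h_1+g\,h_2+\psi_\perp ,\qquad d=\langle\psi,\mathcal L\psi\rangle .
$$

Here $g\neq0$, because ${\rm Re}\,g={\rm Re}\,z\,\|\psi\|^2+d>0$. Define $\Lambda(z)=\langle h_2,\mathcal L\psi\rangle/g$. Projecting on the three $h_j$ gives

$$
z\psi_0=\alpha\psi_1,\qquad z\psi_1+\alpha\psi_0=\beta g,\qquad (z+\Lambda)g+\beta\psi_1=1 .
$$

We also have $(z+B+\mathcal L)(zh_0-\alpha h_1)=(z^2+\alpha^2)h_0-\alpha\beta h_2$. Together these relations yield

$$
\frac1g=z+\frac{\beta^2z}{z^2+\alpha^2}+\Lambda,\qquad 
\tilde C=\frac z{z^2+\alpha^2}+\frac{\alpha^2\beta^2\,g}{(z^2+\alpha^2)^2}. \tag{8}
$$

Projecting on $\psi_\perp$ and taking the real part gives

$$
|g|^2\,{\rm Re}\,\Lambda=d+{\rm Re}\,z\,\|\psi_\perp\|^2\ge d .
$$

As in [11], we use the Cauchy–Schwarz inequality for the collision operator. It gives $|g|^2\le d/\gamma_-$ and $|\Lambda g|^2\le\gamma_+d$. Therefore

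$$
{\rm Re}\,\Lambda\ge\gamma_-,\qquad |\Lambda|^2\le\gamma_+\,{\rm Re}\,\Lambda . \tag{9}
$$

In the RTA, $\Lambda=\gamma$, so that

$$
g_\gamma=\frac{z^2+\alpha^2}{D_\gamma},\qquad \tilde C_\gamma=\frac{z^2+\gamma z+\beta^2}{D_\gamma}.
$$

At a root of $D_\gamma$, the last numerator equals $-\alpha^2(z+\gamma)/z$, and $z^2+4=\beta^2\gamma/(z+\gamma)$. Inserting the residues into (2) gives (6). For free streaming, $C=(1+2\cos2\tau)/3$, and (2) vanishes as it must.

– *How does a general collision term compare with the RTA?* Put $\Delta=\Lambda-\gamma$ and $\Pi=\Delta/(1+g_\gamma\Delta)$. The denominator equals $g_\gamma/g$ and does not vanish. Equation (8) gives the exact identities

$$
\tilde C-\tilde C_\gamma=-\frac{\alpha^2\beta^2\,\Pi}{D_\gamma^2},\qquad
{\rm Re}\,\Pi=\frac{{\rm Re}\,\Delta+|\Delta|^2\,{\rm Re}\,g_\gamma}{|1+g_\gamma\Delta|^2}.
$$

Note that $0<{\rm Re}\,g_\gamma\le1/\gamma$. There are two cases.

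i) For $\gamma=\gamma_-$, the first inequality in (9) gives ${\rm Re}\,\Pi\ge0$.

ii) For $\gamma=\gamma_+<\infty$, the second inequality reads $|\Delta|^2\le-\gamma_+{\rm Re}\,\Delta$. It gives ${\rm Re}\,\Pi\le0$.

Both $zg$ and $zg_\gamma$ tend to 1 as $z\to+\infty$, so $\Pi=(g_\gamma-g)/g_\gamma^2=o(z)$. Hence (7) applies to $\Pi$ in case i) and to $-\Pi$ in case ii).

The integral in (2) is a convolution with $\sin^2\tau$, evaluated at $\tau=\pi$. The transform of $\sin^2\tau$ is $2/[z(z^2+4)]$. Writing $[F](\tau)$ for an inverse Laplace transform, we obtain

$$
\kappa-\kappa_R(\gamma_\mp)=\pm\frac{6\alpha^2\beta^2}{\pi}\int dN_\mp(\nu)
\left[\frac1{(z^2+\nu^2)(z^2+4)D_{\gamma_\mp}^2}\right](\pi). \tag{10}
$$

The bracket is $O(\nu^{-2})$, which justifies exchanging the integrations. Result 2 follows once the bracket is shown to be non-negative for all $\gamma$ and $\nu$. The next two items prove this.

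– *Positivity for undamped oscillators.* Write $F\succeq0$ if $[F]\ge0$ on $[0,\pi]$. Call $F$ *admissible* if $F/(z^2+\nu^2)\succeq0$ for every $\nu\ge0$. Admissibility is preserved by positive sums, by time delays, and by multiplication with any $G\succeq0$. We must show that $1/[(z^2+4)D_\gamma^2]$ is admissible.

Set $u=z^2+3$ and $w=z^2+10/3$.

i) If $zF\succeq0$, then $F$ is admissible, because $[1/(z(z^2+\nu^2))]=(1-\cos\nu\tau)/\nu^2\ge0$. This is a form of Pólya's criterion.

The function $[z/(z^2+\omega^2)^k]$ is a positive multiple of $\tau^kj_{k-2}(\omega\tau)$. The first positive zero of the spherical Bessel function $j_l$ increases with $l$. It is $\xi=5.763\ldots>\pi\sqrt{10/3}$ for $l=2$, and $6.98\ldots>2\pi$ for $l=3$. For $x\le x'$ we also have the positive expansion

$$
\frac1{z^2+x}=\sum_{k\ge0}\frac{(x'-x)^k}{(z^2+x')^{k+1}}, \tag{11}
$$

whose inverse transform converges uniformly on bounded intervals. Hence a product of factors $1/(z^2+x_i)$ is admissible if it has at least five factors with all $x_i\le4$, or at least four with all $x_i\le10/3$.

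ii) The function $w^{-3}$ is also admissible. Fix $\tau\in(0,\pi]$ and expand it by (11) about $x'=\xi^2/\tau^2$. Powers four and higher contribute non-negatively at this $\tau$, by the argument in i).

Let $J(y)=\sin\sqrt y/\sqrt y$. The cubic term contributes $-\tau^7$ times the third divided difference of $J$ at the points $\xi^2,\xi^2,\xi^2$ and $y=\nu^2\tau^2$. Since $J''(y)=j_2(\sqrt y)/4y$ vanishes at $\xi^2$, this contribution is

$$
-\tau^7\,\frac{J(y)-J(\xi^2)-J'(\xi^2)(y-\xi^2)}{(y-\xi^2)^3}.
$$

The second zero of $j_2$ exceeds 9. Thus $J$ is convex on $[0,\xi^2]$ and concave on $[\xi^2,81]$, and the contribution is non-negative there. Further, $J(\xi^2)>-0.087$ and $J'(\xi^2)>0.014$. For $y\ge81$ the tangent therefore exceeds $1/2$, while $J\le1/9$. The contribution is again positive.

iii) The identity $(z^2+4)u^2=w^3-u/3-1/27$ gives

$$
\frac1{(z^2+4)u^2}=\frac1{w^3}+\frac1{3w^3(z^2+4)u}+\frac1{27w^3(z^2+4)u^2}.
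$$

By i) and ii), each term is admissible and remains so after division by any power of $u$. Hence

$$
\frac1{(z^2+4)u^k}\quad\text{is admissible for every }k\ge2. \tag{12}
$$

– *Trading damping for a delay.* We now show that, for every $\gamma>0$,

$$
\frac1{D_\gamma}=\frac{G}{u-c_0e^{-z\tau_0}}\qquad\text{with}\quad G\succeq0,\quad c_0>0,\quad\tau_0>0 . \tag{13}
$$

This suffices. Expanding the square of (13) in powers of $c_0$ writes $1/[(z^2+4)D_\gamma^2]$ as $G^2$ times a positive sum of delayed terms of the form (12). The case $\gamma=0$ follows by continuity.

Factor $D_\gamma=(z+r)(z^2+2\rho z+m)$, where

$$
\rho=\frac{2r}{3r^2+8},\qquad m=\frac{8r^2+32}{3r^2+8},\qquad\gamma=r+2\rho .
$$

As $r$ runs over $(0,\infty)$, so does $\gamma$. With $\Omega^2=m-\rho^2$, these expressions give $\rho^2\le1/24$ and $8/3\le\Omega^2\le4$.

Write $(-\rho+i\Omega)^2+3=Me^{-i\vartheta}$ with $0<\vartheta<\pi$. Then

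$$
M=\frac{\sqrt{r^4+32r^2+64}}{3r^2+8},\qquad 
\Omega\cot\vartheta=\frac{3-m+2\rho^2}{2\rho}\ge\frac{r^2-8}{4r}. \tag{14}
$$

The function $M$ decreases with $r$, starting from $M=1$. Choose $\tau_0=\vartheta/\Omega$ and $c_0=Me^{-\rho\tau_0}$.

The damped oscillation $q=e^{-\rho\tau}\sin(\Omega\tau)/\Omega$ satisfies

$$
\ddot q+3q=Me^{-\rho\tau}\sin(\Omega\tau-\vartheta)/\Omega .
$$

This is negative before $\tau_0$ and equals $c_0\,q(\tau-\tau_0)$ afterwards. Consequently

$$
e^{r\tau}[G](\tau)=1+\int_0^{\min(\tau,\tau_0)}e^{r\tau'}(\ddot q+3q)\,d\tau' .
$$

The right side decreases to a constant. That constant is the residue of $G$ at $z=-r$, namely $(r^2+3-c_0e^{r\tau_0})/[(r-\rho)^2+\Omega^2]$. It remains to prove

$$
M\,e^{(r-\rho)\tau_0}\le r^2+3 . \tag{15}
$$

i) Let $r\le1$. Then $\Omega^2\ge40/11-1/24$, so $\tau_0<\pi/\Omega<1.658$. Also $r-\rho\le9r/11$. The left side of (15) is at most $e^{1.357r}\le1+2.9r\le r^2+3$.

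ii) Let $1\le r\le\sqrt8$. Then $\Omega^2\ge71/24$ and $\rho>0.176$. By (14),

$$
\tau_0\le\frac{\pi}{2\Omega}+\frac{8-r^2}{4r\Omega^2}\le0.914+0.085\,\frac{8-r^2}{r}.
$$

Hence $(r-\rho)\tau_0\le H(r)=0.914r+0.085(8-r^2)-0.16$.

The function $\ln(r^2+3)-H(r)$ is convex, since its second derivative is at least $0.17-1/12$. At $r=2$ its value is $-0.062$ and its slope is $-0.003$. It therefore exceeds $-0.07$ on the whole interval. Since $\ln M\le\ln(\sqrt{97}/11)<-0.11$, (15) holds.

iii) Let $r\ge\sqrt8$. Put $\ell=\sqrt{r^2+8}$ and $y=8/\ell^2\le1/2$. We claim that $\tau_0\le4/\ell$.

By (14), it suffices to show $\Omega\cot(4\Omega/\ell)\le(r^2-8)/4r$. Use $\Omega^2\ge8/3$ and $x\cot x\le1-x^2/3-x^4/45$, valid for $0<x<\pi$. The claim then follows from

$$
\frac2{1+\sqrt{1-y}}+\frac2{\sqrt{1-y}}\le\frac{32}9+\frac{512}{405}\,y .
$$

The left side is convex and lies below its chord $3+2y$ on $[0,1/2]$. That chord lies below the right side, which proves the claim.

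Now $M\le\sqrt{3/8}$, and at $r=\sqrt8$ we have $\sqrt{3/8}\,e^{4r/\ell}<10.4<r^2+3$. The ratio $e^{4r/\ell}/(r^2+3)$ decreases wherever $r\ell^3/(r^2+3)\ge16$. The latter expression exceeds 16 at $r=\sqrt8$, and its logarithmic derivative is at least $1/(2r)$ beyond that point.

This proves (15), hence (13), and hence Result 2. ∎

**Observables**

Within this geometry, the bounds give quantitative answers to the questions in the introduction.

- *In which direction do the usual approximations err?* Take two mutually non-interacting RTA gases with rates $\gamma_1,\gamma_2$ and energy fractions $f,1-f$. Their joint response is $f\kappa_R(\gamma_1)+(1-f)\kappa_R(\gamma_2)$. Their $\gamma_+$ and $\gamma_-$ are the weighted arithmetic and harmonic means of the two rates.

  Result 2 then shows that $\kappa_R$ is concave in $\gamma$ and convex in $1/\gamma$. Being also bounded, analytic and non-constant, it is strictly increasing. Its tangents at the two ends follow from (2) and (8):

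  $$
  \kappa_R'(0)=\frac\pi8,\qquad
  \lim_{\gamma\to\infty}\gamma(\kappa_{\rm id}-\kappa_R)=\frac2{\pi\alpha}\int_0^\pi\sin^2\tau\,(\sin\alpha\tau-\alpha\tau\cos\alpha\tau)\,d\tau=1.253\ldots
  $$

  Every kinetic theory in our class therefore satisfies

  $$
  \kappa_{\rm id}\left(1-15.7\,\frac{\eta/s}{T_0L}\right)\le\kappa\le\frac\pi8\,\gamma_+ .
  $$

  At every opacity, the single-hit result is an upper bound and the first-order viscous result is a lower bound.

- *Is there a minimal size for collective flow?* Evaluating (6) at $r=1.4$, $2$ and $4$ gives:

  | $\gamma$ | 1.803 | 2.400 | 4.286 |
  |---|---|---|---|
  | $\kappa_R/\kappa_{\rm id}$ | 0.494 | 0.570 | 0.711 |

  There is no sharp threshold, since any finite viscosity gives $\kappa>0$. There is, however, a definite scale. By monotonicity and concavity, half of the ideal response requires $\gamma_+>1.8$, whatever the collision term. Half of the ideal response is guaranteed once $\gamma_-\ge1.9$, that is, once $T_0L\ge19\,\eta/s$.

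- *What does flow determine about the viscosity?* At fixed $\gamma_-$, the two-gas family passes continuously from the RTA to the limit $f\to1$, $\gamma_1\to\infty$, in which $\kappa\to\kappa_{\rm id}$. Equality with $\kappa_{\rm id}$ is excluded because $g\ne0$ in (8). The set of responses allowed by kinetic theory at given viscosity is thus exactly

  $$
  \kappa_R(\gamma_-)\le\kappa<\kappa_{\rm id}.
  $$

  A viscosity fitted with the RTA is the smallest one compatible with the flow. Without more information on the collision term, flow sets no upper limit on the viscosity.

- *How tight are the bounds for a real collision integral?* Consider a classical gas of density $n$ with isotropic elastic scattering and $\sigma\propto T^{-2}$. Its viscosity is $\eta\simeq1.268\,T/\sigma$ [16], so $\gamma_-=0.631\,\hat n\hat\sigma$.

  For $\gamma_+$ we need the mean square change of $\Sigma^{ij}=\sum p^ip^j/p$ in a collision. Colliding pairs with total energy $E$ and velocity $V$ have weight $E^5e^{-E/T}V^2y$, where $y=1-V^2$. Put $A_V={\rm artanh}(V)/V$. Averaging over directions in the pair's rest frame gives

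  $$
  \langle{\rm tr}\,\Sigma^2\rangle=E^2(1-2y+2y^2A_V),\qquad
  \langle{\rm tr}_\perp\Sigma\rangle=E\,t_V,\qquad t_V=\frac{y(1-yA_V)}{V^2},
  $$

  where $\perp$ refers to the direction of the pair velocity.

  The collision quadratic form is $n^2\sigma/2$ times the mean variance of $\Sigma$. The squared norm of the traceless one-particle function is $8nT^2$, and $\langle E^2\rangle=42T^2$. Hence

  $$
  \frac{\gamma_+}{\hat n\hat\sigma}=\frac{315}{16}\int_0^1V^2y\left(2y^2A_V-2y+2t_V-\tfrac32t_V^2\right)dV=\frac{1187}4-30\pi^2\simeq0.662 .
  $$

  Concavity gives $\kappa_R(\gamma_+)/\kappa_R(\gamma_-)\le\gamma_+/\gamma_-<1.05$. The response of this Boltzmann equation is therefore fixed to within 5% at every opacity, without solving it. Since $\hat n\hat\sigma$ is $L/2$ divided by the initial central mean free path, half of the ideal flow is reached at a radius between 5.4 and 6.1 such mean free paths.

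- *Can flow exclude quasi-particles?* A response below $\kappa_R(\gamma_-)$, at independently known viscosity, excludes every kinetic theory in our class. Such responses exist. An Israel–Stewart fluid with $\tau_\pi=5\lambda\eta/(e+P)$ obeys (8) with $\Lambda=\gamma+(\lambda-1)z$. At large $\gamma$,

  $$
  \kappa-\kappa_R(\gamma)=\frac{32\,|K'(\alpha^2)|}{3\pi}\,\frac{\lambda-1}{\gamma^2}+o(\gamma^{-2}).
  $$

  This is negative for $\lambda<1$, in line with the known kinetic bound $\lambda\ge1$ [11]. The relaxation time of strongly coupled $\mathcal N=4$ plasma corresponds to $\lambda\simeq0.52$ [17]. We have not calculated the response of the full holographic theory.

**In summary**

For the conformal fireball, elliptic flow is an exact integral of one equilibrium correlation function. Positivity and a sum rule make the perfect fluid its unique maximizer. Positivity alone prevents any unitary conformal theory from exceeding the perfect fluid by more than 3%.

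For quasi-particles, the response is confined to the interval (1) at all system sizes. Nearly perfect flow is guaranteed when $T_0L\gg\eta/s$, with no assumption of strong coupling. It is impossible when the mean relaxation rate $\gamma_+$ is small.

The proofs rely on an equilibrium background on the sphere and on the closure of the angular hierarchy at $j=2$. In other geometries, higher angular relaxation rates contribute [10], so (1) should not be expected to carry over unchanged. Corresponding bounds for boost-invariant collisions, higher harmonics and a non-conformal equation of state remain open.
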